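\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Problem}{Problem}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\tow}{\mathrm{tower}}
\newcommand{\BCK}{\mathbf{BCK}}
\newcommand{\FLp}{\mathbf{FL}^{+}_{\mathbf{ei}}}
\newcommand{\FLei}{\mathbf{FL}_{\mathbf{ei}}}
\newcommand{\FLew}{\mathbf{FL}_{\mathbf{ew}}}
\newcommand{\InFL}{\mathbf{InFL}_{\mathbf{ew}}}
\newcommand{\IEZW}{\mathbf{IEZW}}
\newcommand{\ELLW}{\mathbf{ELLW}}
\newcommand{\ILAL}{\mathbf{ILAL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\imp}{\multimap}
\newcommand{\seq}[2]{\langle #1\,;\,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\trunc}[1]{\lfloor #1\rfloor}
\newcommand{\add}{\mathrel{+\!=}}

\title{A Direct Proof of Tower-Completeness\\ for Contraction-Free Substructural Logics}
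\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanaka proved that deducibility is \Tower-complete in BCK-logic, in full Lambek calculus with exchange and weakening ($\FLew$), and in three related systems. His proof passes through affine logic with exponentials and takes both bounds from the work of Lazi\'c and Schmitz on branching vector addition systems. We give a short proof that assumes only cut elimination and the simulation of Turing machines by counter machines. For the upper bound, a pigeonhole argument bounds the exponent in the local deduction theorem. For the lower bound, nine clause schemes describe a tower-bounded counter machine in BCK-logic, and an explicit model shows that the description is faithful. The method also gives the \Tower-completeness of provability in elementary affine logic and in light affine logic.
\end{abstract}

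\section{Introduction}

A logic without contraction keeps track of how often a hypothesis is used, whereas a non-logical axiom may be used any number of times. Hence \emph{deducibility}, which asks whether a formula follows from a given finite set of axioms, can be much harder than \emph{provability}. In $\FLew$, provability is \textsc{Pspace}-complete, cf.~\cite{HT11}. Deducibility was shown to be decidable by Blok and van Alten~\cite{BvA02}, and its complexity was determined by Tanaka~\cite{Tan23}. Neighbouring logics are classified in~\cite{GGRS25,GR24}.

\paragraph*{Main contribution}
We give a direct proof of Tanaka's theorem.

\begin{Thm}\label{main}
Deducibility is \Tower-complete in each of $\BCK$, $\FLp$, $\FLei$, $\FLew$ and $\InFL$.
\end{Thm}

The upper bound in~\cite{Tan23} is obtained by translating deducibility into affine logic with exponentials, and then into alternating branching vector addition systems with zero tests, whose deduction trees must be normalized. The lower bound goes from branching vector addition systems to classical affine logic and on through a negative translation. Each chain rests on a complexity theorem of Lazi\'c and Schmitz~\cite{LS15}. Our proof uses neither these translations nor these theorems, and no exponential connective occurs in it.

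\paragraph*{Proof overview}
A formula $F$ follows from $\Phi$ exactly when it is provable from $n$ copies of $\Phi$ for some $n$. We show that a tower of linear height is a large enough $n$ (Theorem~\ref{bounded}). As in Rackoff's method~\cite{Rac78}, adapted to trees in~\cite{LS15}, we use induction on the number of resources that are in limited supply. We do not shorten derivations or bound their height. Instead, the pigeonhole principle gives an interval $(c,3c]$ such that no sequent requires a number of copies in that interval, and no inference rule can jump over it.

For hardness we keep the plan of~\cite{LS15}: generate at most a tower of tokens, check for at least a tower by doubling and splitting, and use the check for zero tests. The simplification is that all three parts use a single operation, an additive map $h$ with $h(v)\geq v$, which we implement once in $\BCK$ (Lemma~\ref{least}). Updates of this kind appear in the strongly increasing affine nets of~\cite{BFP12}, and implicational encodings of branching counter systems go back to~\cite{dGS04}. Faithfulness then comes down to one local check per clause, with no analysis of derivations.

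\paragraph*{Provability in elementary and light affine logic}
Tanaka also proved that provability in elementary affine logic is \Tower-complete. We recover this in Sections~\ref{ellup} and~\ref{elllow}. For light affine logic he proved hardness and conjectured membership in \Tower, which we establish in Section~\ref{conclusion}. These parts are not needed for Theorem~\ref{main}.

\paragraph*{Organization of this paper}
Section~\ref{logics} presents the calculi and Section~\ref{machines} the problem from which we reduce. Sections~\ref{upper} and~\ref{lower} prove the upper and the lower bound, and Section~\ref{conclusion} concludes.

\section{Contraction-free substructural logics}\label{logics}

\subsection{Sequent calculi}

We follow the notation of~\cite{Tan23}. The letters $\Gamma,\Delta$ denote finite multisets of formulas, and $\Gamma^n$ is the sum of $n$ copies of $\Gamma$. A \emph{stoup} $\Pi$ is a formula or is empty. The calculus $\FLew$ has the initial sequents $A\vdash A$, $\ \vdash\mathbf1$ and $\bot\vdash\ $, and the following rules.
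\begin{gather*}
\frac{\Gamma\vdash A\quad A,\Delta\vdash\Pi}{\Gamma,\Delta\vdash\Pi}\,(\mathrm{Cut})\qquad
\frac{\Gamma\vdash\Pi}{A,\Gamma\vdash\Pi}\,(\mathrm W)\qquad
\frac{\Gamma\vdash{}}{\Gamma\vdash A}\,(\mathrm W')\qquad
\frac{\Gamma\vdash\Pi}{\mathbf1,\Gamma\vdash\Pi}\qquad
\frac{\Gamma\vdash{}}{\Gamma\vdash\bot}\\[.5em]
\frac{\Gamma\vdash A\quad B,\Delta\vdash\Pi}{A\imp B,\Gamma,\Delta\vdash\Pi}\qquad
\frac{A,\Gamma\vdash B}{\Gamma\vdash A\imp B}\qquad
\frac{A,B,\Gamma\vdash\Pi}{A\otimes B,\Gamma\vdash\Pi}\qquad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}\\[.5em]
\frac{A_i,\Gamma\vdash\Pi}{A_1\with A_2,\Gamma\vdash\Pi}\qquad
\frac{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\with B}\qquad
\frac{A,\Gamma\vdash\Pi\quad B,\Gamma\vdash\Pi}{A\oplus B,\Gamma\vdash\Pi}\qquad
\frac{\Gamma\vdash A_i}{\Gamma\vdash A_1\oplus A_2}
\end{gather*}
Omitting $(\mathrm W')$ gives $\FLei$. Its $\bot$-free fragment is $\FLp$, and its implicational fragment is $\BCK$.

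Formulas of the classical calculus $\InFL$ are built from literals $p,p^\bot$ with $\otimes,\parr,\with,\oplus,\mathbf1,\bot$, and $A^\bot$ is defined by de Morgan duality. The initial sequents are $\vdash A,A^\bot$ and $\vdash\mathbf1$, and the rules are
\begin{gather*}
\frac{\vdash\Gamma,A\quad\vdash\Delta,A^\bot}{\vdash\Gamma,\Delta}\,(\mathrm{Cut})\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,A}\,(\mathrm W)\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\\[.5em]
\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}\qquad
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}.
\end{gather*}
Classically, $A\imp B$ abbreviates $A^\bot\parr B$ and $\Gamma\vdash A$ abbreviates $\vdash\Gamma^\bot,A$. We associate $\imp$ to the right, and write $\Gamma\imp B$ for $A_1\imp\cdots\imp A_k\imp B$, where $A_1,\dots,A_k$ lists $\Gamma$ in any order. The sequents $\Delta\vdash\Gamma\imp B$ and $\Gamma,\Delta\vdash B$ are derivable from each other. The \emph{context} of a sequent is its antecedent or, classically, its whole multiset.

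From now on $\mathbf L$ is one of these five calculi. For a finite set $\Phi$ of formulas, $\mathbf L[\Phi]$ has the additional initial sequents $\vdash B$ for $B\in\Phi$.

\begin{Problem}[Deducibility in $\mathbf L$]
Given $\Phi$ and $F$, is $\vdash F$ provable in $\mathbf L[\Phi]$? If so, $F$ is \emph{deducible} from $\Phi$.
\end{Problem}

\begin{Thm}[Cut elimination; see~\cite{GJKO07,Laf97,OK85}]
Every sequent provable in $\mathbf L$ has a cut-free proof, and such a proof contains only subformulas of the sequent.
\end{Thm}

The elementary affine logics $\IEZW$ and $\ELLW$ extend $\FLei$ and $\InFL$, respectively, by the constants $\top,\mathbf0$ and by exponentials. The former adds the initial sequents $\Gamma\vdash\top$ and $\mathbf0,\Gamma\vdash\Pi$, and the latter adds $\vdash\Gamma,\top$. Each has a \emph{contraction} rule and a \emph{promotion} rule:
\[
\frac{\oc A,\oc A,\Gamma\vdash\Pi}{\oc A,\Gamma\vdash\Pi}\quad
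\frac{\Gamma\vdash A}{\oc\Gamma\vdash\oc A}\quad(\IEZW),\qquad\quad
\frac{\vdash\Gamma,\wn A,\wn A}{\vdash\Gamma,\wn A}\quad
\frac{\vdash\Gamma,A}{\vdash\wn\Gamma,\oc A}\quad(\ELLW).
\]
Here $(\oc A)^\bot=\wn A^\bot$ and $\top^\bot=\mathbf0$. Cut elimination for these systems is also standard; cf.~\cite{Asp98,DM04}.

\subsection{Two standard lemmas}

The first lemma is the local deduction theorem, cf.~\cite{GO06}. For the second, cf.~\cite[Theorem~6.5]{Jal21}.

\begin{Lem}\label{local}
$F$ is deducible from $\Phi$ in $\mathbf L$ if and only if $\Phi^n\vdash F$ is provable in $\mathbf L$ for some $n$.
\end{Lem}
\begin{proof}
For the \emph{if} part, cut against the axioms. Conversely, by induction, each sequent of an $\mathbf L[\Phi]$-proof becomes provable in $\mathbf L$ when enough copies of $\Phi$ (classically, $\Phi^\bot$) are added to its context. An axiom $\vdash B$ becomes a weakening of $B\vdash B$. Every rule admits extra side formulas, and (W) equalizes their number in two premises.
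\end{proof}

\begin{Lem}\label{conservative}
The five calculi prove the same implicational sequents $\Gamma\vdash A$. Hence, by Lemma~\ref{local}, they agree on deducibility between implicational formulas.
\end{Lem}
\begin{proof}
The rules of $\BCK$ are available in all five. Conversely, take a cut-free proof of $\Gamma\vdash A$. In the intuitionistic case all its formulas are implicational. By induction from the leaves no stoup is empty, so $(\mathrm W')$ does not occur and the proof is in $\BCK$.

In the classical case each formula of the proof is either implicational (\emph{positive}) or the dual of such a formula. Count the positive formulas in each sequent. Initial sequents have count $1$, the $\parr$-rule preserves the count, (W) does not lower it, and the $\otimes$-rule turns counts $k,l$ into $k+l-1$. So counts are at least $1$ and never decrease towards the root. The root has count $1$, hence so has every sequent. Reading the positive formula as the stoup gives a proof in $\BCK$.
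\end{proof}

\section{A Tower-hard problem}\label{machines}

Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$, and abbreviate $\tow(k)$ by $T_k$. The class \Tower\ consists of the problems decidable in time $\tow(e(n))$ for some elementary function $e$. Hardness refers to elementary many-one reductions~\cite{Sch16}.

A \emph{counter machine} has a finite set $X$ of counters over $\N$, finitely many states including $q_{\mathrm{in}}$ and $q_{\mathrm f}$, and finitely many transitions $p\to q$. Each transition increments a counter, decrements a non-zero counter, or tests a counter for zero. A configuration is a pair $(q,\mu)$ of a state and a vector $\mu\in\N^X$. It is \emph{$T$-reachable} if some run leads to it from $(q_{\mathrm{in}},0)$ with the sum of the counters never exceeding $T$.

\begin{Problem}[Bounded halting]
Given a counter machine and $n\ge1$ in unary, is some configuration $(q_{\mathrm f},\mu)$ $T_n$-reachable?
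\end{Problem}

This is a generic \Tower-hard problem; cf.~\cite[Section~2.3]{Sch16}. Indeed, a Turing machine using $s$ tape cells is simulated by a counter machine whose counters stay below $2^{O(s)}$~\cite{FMR68}. For a Turing machine running in time $\tow(e(|w|))$, build the input $w$ into the simulating machine, let it enter $q_{\mathrm f}$ upon acceptance, and take $n=e(|w|)+|w|+O(1)$.

\section{Membership in Tower}\label{upper}

\subsection{Upper bound for deducibility}

Write $\seq\Gamma\Pi$ for the sequent with context $\Gamma$ and stoup $\Pi$, classical sequents having an empty stoup. We use only the following features of the cut-free calculus. It contains (W), and no formula is repeated in the context of an initial sequent. Moreover, every rule has the form
\begin{equation}\label{shape}
\frac{\seq{\Delta_1,\Gamma_1}{\Pi_1}\quad\cdots\quad\seq{\Delta_m,\Gamma_m}{\Pi_m}}{\seq{\Delta,\Gamma}{\Pi}}
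\qquad(m\in\{1,2\},\ |\Delta_j|\le2,\ |\Delta|\le1).
\end{equation}
Here $\Delta_j$ and $\Delta$ are the active formulas. The side contexts are arbitrary, subject to either $\Gamma=\Gamma_1=\dots=\Gamma_m$ or $\Gamma=\Gamma_1,\Gamma_2$, depending on the rule.

Fix a set $S$ of $d\ge1$ formulas that is closed under subformulas. An \emph{$S$-sequent} is a sequent made of formulas from $S$. For $I\subseteq S$, let $\Gamma\setminus I$ be $\Gamma$ with all occurrences of members of $I$ deleted. The \emph{$I$-cost} of a provable $S$-sequent $\seq\Gamma\Pi$ is the least $c$ such that
\[
\seq{I^c,\Gamma\setminus I}{\Pi}
\]
is provable. By (W), such a $c$ exists and every larger number also works.

\begin{Lem}\label{gap}
For every $I\subseteq S$, every provable $S$-sequent has $I$-cost at most $\tow(4d+3)$.
\end{Lem}
\begin{proof}
Put $N_0=1$ and $N_{k+1}=N_k\cdot3^{(d+1)N_k^d}$. We show by induction on $k$ that all $I$-costs are at most $N_k$ whenever $|S\setminus I|<k$. This is vacuous for $k=0$. Assume it for $k$, let $|S\setminus I|\le k$, and put $M=N_k$ and $K=(d+1)M^d$.

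\emph{There is a gap.} Let $\seq\Gamma\Pi$ be a provable $S$-sequent in which some $A\notin I$ occurs at least $M$ times in $\Gamma$. The induction hypothesis for $J=I\cup\{A\}$ shows that $\seq{J^M,\Gamma\setminus J}\Pi$ is provable. By (W), so is $\seq{I^M,\Gamma\setminus I}\Pi$. Hence an $I$-cost can exceed $M$ only if all multiplicities in $\Gamma\setminus I$ are below $M$. The cost depends only on $\Gamma\setminus I$ and $\Pi$, so at most $K$ numbers above $M$ are $I$-costs. Therefore one of the $K+1$ disjoint intervals $(3^jM,3^{j+1}M]$, $0\le j\le K$, contains no $I$-cost. Call it $(c,3c]$, and note that $1\le c\le N_{k+1}$.

\emph{No proof crosses the gap.} We show by induction on cut-free proofs that every provable $S$-sequent has $I$-cost at most $c$. Initial sequents have cost at most $1$. Suppose that the premises of~\eqref{shape} have cost at most $c$. By (W), each $\seq{\Delta_j,I^c,\Gamma_j\setminus I}{\Pi_j}$ is provable. The same rule then yields $\seq{\Delta,I^{c'},\Gamma\setminus I}\Pi$, where $c'$ is $c$ or $2c$. As $|\Delta|\le1$, the conclusion of~\eqref{shape} has cost at most $2c+1\le3c$. By the choice of $c$, its cost is at most $c$. This completes both inductions.

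Finally, if $t\ge\max(N_k,d+1)$, then $N_{k+1}\le t\cdot3^{t^t}\le2^{2^{2^t}}$. So $N_k\le\tow(d+3k)$, and we take $k=d+1$.
\end{proof}

\begin{Thm}\label{bounded}
Let the sequent $\Phi\vdash F$ have $d$ subformulas, and let $N=\tow(4d+3)$. Then $F$ is deducible from $\Phi$ in $\mathbf L$ if and only if $\Phi^N\vdash F$ is provable in $\mathbf L$.
\end{Thm}
\begin{proof}
Combine Lemma~\ref{local} with Lemma~\ref{gap} for $I=\Phi$ (classically, $I=\Phi^\bot$), and use (W).
\end{proof}

\begin{Cor}\label{membership}
Deducibility in $\mathbf L$ is in \Tower.
\end{Cor}
\begin{proof}
Search exhaustively for a cut-free proof of $\Phi^N\vdash F$. Every premise of a cut-free rule is shorter than its conclusion, so the time needed is elementary in the length of this sequent.
\end{proof}

\subsection{Upper bound for elementary affine logic}\label{ellup}

\begin{Thm}\label{ellmember}
Provability in $\IEZW$ and in $\ELLW$ is in \Tower.
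\end{Thm}
\begin{proof}
Let $S$ be the set of subformulas of the input $F$, and let $N=\tow(4|S|+3)$. Lemma~\ref{gap} holds with the same proof. Indeed, contraction has the form~\eqref{shape}, and the new initial sequents have cost at most $1$. So has every provable conclusion of a promotion, since its repeated formulas can be contracted.

Let $\trunc\cdot$ truncate all multiplicities in a context at $N$. Truncation preserves the provability of $S$-sequents: apply the lemma to the set $I$ of formulas occurring more than $N$ times. Now work with the finitely many $S$-sequents whose multiplicities are at most $2N+1$. Among these, compute the closure $R$ of the initial sequents under the cut-free rules and truncation. This takes time elementary in $N$, and all members of $R$ are provable.

Conversely, $R$ contains the truncation of every provable $S$-sequent, by induction on cut-free proofs. The truncation of an initial sequent is initial. For~\eqref{shape}, weaken the truncated premises to $\seq{\Delta_j,\trunc{\Gamma_j}}{\Pi_j}$, apply the rule, and truncate. These steps respect the bound $2N+1$. They also work for promotion, which differs from~\eqref{shape} only in prefixing its side formulas. Thus $\vdash F$ is provable exactly when it belongs to $R$.
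\end{proof}

\section{Tower-hardness}\label{lower}

By Lemma~\ref{conservative}, it suffices to reduce bounded halting to deducibility in $\BCK$.

\subsection{Clauses in BCK}

Fix disjoint finite sets of propositional variables, the set $C$ of \emph{counters} and the set $Q$ of \emph{states}. We identify vectors in $\N^C$ with multisets of counters, and each counter with its unit vector. A \emph{goal} is a formula $\alpha\imp q$ with $\alpha\in\N^C$ and $q\in Q$; for $\alpha=0$ it is just $q$. A \emph{clause} is an expression
\[
B_1,\dots,B_m\Rightarrow_h B_0\qquad(m\ge0),
\]
where the $B_j$ are goals and $h\colon\N^C\to\N^C$ is an additive map with $h(v)\ge v$ for all $v$. We omit $h$ when it is the identity.

Given upward closed sets $U_q\subseteq\N^C$ for $q\in Q$, write $v\models\alpha\imp q$ if $v+\alpha\in U_q$. The family $(U_q)$ is a \emph{solution} of a set $P$ of clauses if every clause in $P$ satisfies
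\begin{equation}\label{solution}
v_1\models B_1,\ \dots,\ v_m\models B_m\ \text{ and }\ v_1+\dots+v_m\le h(v)\quad\text{imply}\quad v\models B_0.
\end{equation}
For $m=0$ this says that $0\models B_0$. For $m\ge1$ it is enough, by upward closure, to check~\eqref{solution} when $v_1+\dots+v_m=h(v)$.

To express a finite $P$ in $\BCK$, take a fresh variable $x'$ for each $x\in C$ and a fresh variable $u$ for each clause. Let $v'$ denote the primed copy of a multiset $v$. The set $\Phi_P$ consists of the following formulas, for all $x\in C$, all $q\in Q$ and all clauses in $P$:
\begin{align*}
&\text{(A1)}\quad(x\imp q)\imp x'\imp q, &&\text{(A2)}\quad B_1\imp\cdots\imp B_m\imp u,\\
&\text{(A3)}\quad(h(x)'\imp u)\imp x\imp u, &&\text{(A4)}\quad u\imp B_0.
\end{align*}
Read from the root upwards, a proof uses (A3) to apply $h$ to one token at a time, and the primes prevent a token from being processed twice. A proof may skip some tokens, but it gains nothing by doing so, because $h(v)\geq v$.

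\begin{Lem}\label{least}
The sets $D_q=\{v\in\N^C\mid v\vdash q\text{ is provable in }\BCK[\Phi_P]\}$ form the least solution of $P$.
\end{Lem}
\begin{proof}
\emph{They form a solution.} They are upward closed by (W), and for them $v\models B$ means that $v\vdash B$ is provable. Assume the hypotheses of~\eqref{solution}. When the stoup is a state, (A1) lets us replace $x$ by $x'$ in the antecedent. Hence each $v_j'\vdash B_j$ is provable, and (A2) and (W) give $h(v)'\vdash u$. When the stoup is $u$, (A3) lets us replace $h(x)'$ by $x$. Doing this once for each element of $v$ gives $v\vdash u$, since $h$ is additive. Then (A4) gives $v\vdash B_0$.

\emph{They lie below every solution $(U_q)$.} We use the usual monoid semantics, cf.~\cite{OK85}. Interpret formulas by upward closed subsets of $\N^C\times\N^C$, with $\sem{A\imp B}=\{s\mid s+\sem A\subseteq\sem B\}$. Say that $A_1,\dots,A_k\vdash B$ \emph{holds} if $\sem{A_1}+\dots+\sem{A_k}\subseteq\sem B$, the empty sum being $\{0\}$. Initial sequents $A\vdash A$ hold, and the rules of $\BCK$ preserve this property. Put
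\begin{gather*}
\sem x=\{(v,w)\mid v\ge x\},\qquad \sem{x'}=\{(v,w)\mid w\ge x\},\qquad \sem q=\{(v,w)\mid v+w\in U_q\},\\
\sem u=\{(v,w)\mid v_1+\dots+v_m\le h(v)+w\text{ for some }v_1\models B_1,\dots,v_m\models B_m\}.
\end{gather*}
Then $(v,w)\in\sem{x\imp A}$ if and only if $(v+x,w)\in\sem A$, and symmetrically for $x'$. In particular, $\sem B=\{(v,w)\mid v+w\models B\}$ for every goal $B$. The axioms now hold for the following reasons:
\begin{itemize}
\item (A1), because $(v+x)+w=v+(w+x)$;
\item (A2), because $v+w\le h(v)+w$;
\item (A3), because $h(v)+(w+h(x))=h(v+x)+w$;
\item (A4), by~\eqref{solution} and because $h(v)+w\le h(v+w)$.
\end{itemize}
So if $v\in D_q$, then $v\vdash q$ holds. This gives $(v,0)\in\sem q$, that is, $v\in U_q$.
\end{proof}

\subsection{Hardness of deducibility}

Take an instance of bounded halting, and put $T=T_n$. The set $C$ consists of the machine counters $X$ and new counters $a_0,\dots,a_n,b_0,\dots,b_n$. The set $Q$ consists of the machine states and new states $t_0,\dots,t_n,g$. Write $z=b_n$ and $Y=X\cup\{z\}$. We encode a valuation $\mu\in\N^X$ with sum $|\mu|\le T$ by
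\[
\hat\mu=\mu+(T-|\mu|)\,z,
\]
so that $z$ holds the unused capacity. For $y\in C$ and $Z\subseteq C$, let $[y\add Z]$ be the map that adds $\sum_{x\in Z}v(x)$ to the coordinate $y$ of $v$. Let $[2y]$ be the doubling map $[y\add\{y\}]$. The set $P$ consists of the following clauses, where $0\le k<n$.
\[
\begin{array}{lrll}
\text{(T0)}&&\Rightarrow\ a_0\imp t_0\\
\text{(T1)}&t_k&\Rightarrow\ a_{k+1}\imp t_{k+1}\\
\text{(T2)}&a_k\imp t_{k+1},\ a_k\imp t_{k+1}&\Rightarrow_{[2a_k]}\ t_{k+1}\\[.4em]
\text{(G1)}&g&\Rightarrow_{[2b_{k+1}]}\ b_k\imp g\\
\text{(G2)}&q_{\mathrm{in}}&\Rightarrow\ g\\[.4em]
\text{(Inc)}&x\imp q&\Rightarrow\ z\imp p&\text{if $p\to q$ increments $x$}\\
\text{(Dec)}&z\imp q&\Rightarrow\ x\imp p&\text{if $p\to q$ decrements $x$}\\
\text{(Zero)}&t_n,\ q&\Rightarrow_{[a_n\add Y\setminus\{x\}]}\ p&\text{if $p\to q$ tests $x$}\\
\text{(Halt)}&&\Rightarrow\ q_{\mathrm f}
\end{array}
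\]
The state $t_k$ checks for $T_k$ copies of $a_k$. The state $g$ generates up to $T$ copies of $z$ from the vector $\beta=b_0+\dots+b_n$. A counter is zero exactly when the other counters in $Y$ add up to $T$.

\begin{Lem}\label{yes}
If some $(q_{\mathrm f},\mu)$ is $T$-reachable, then $\beta\in U_g$ in every solution of $P$.
\end{Lem}
\begin{proof}
We first show that $T_ka_k\in U_{t_k}$. For $k=0$ this is (T0). If it holds for $k$, then (T1) gives $T_ka_k+a_{k+1}\in U_{t_{k+1}}$. By (T2) with $v_1=v_2=ia_k+ja_{k+1}$,
\[
(i+1)a_k+ja_{k+1}\in U_{t_{k+1}}\quad\text{implies}\quad ia_k+2ja_{k+1}\in U_{t_{k+1}}.
\]
After $T_k$ such steps we obtain $T_{k+1}a_{k+1}\in U_{t_{k+1}}$.

Next, $\hat\mu\in U_q$ for every configuration $(q,\mu)$ of the given run, by backward induction. The last configuration is covered by (Halt), and increments and decrements by (Inc) and (Dec). At a zero test the map in (Zero) sends $\hat\mu$ to $Ta_n+\hat\mu$, so we take $v_1=Ta_n$ and $v_2=\hat\mu$. Thus $Tz\in U_{q_{\mathrm{in}}}$, and $Tz\in U_g$ by (G2).

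Finally, let $\beta_k=T_kb_k+b_{k+1}+\dots+b_n$. Removing one $b_k$ and doubling $b_{k+1}$, repeated $T_k$ times, turns $\beta_k$ into $\beta_{k+1}$. So by (G1), $\beta_{k+1}\in U_g$ implies $\beta_k\in U_g$. As $\beta_n=Tz$ and $\beta_0=\beta$, we are done.
\end{proof}

\begin{Lem}\label{no}
If no $(q_{\mathrm f},\mu)$ is $T$-reachable, then $\beta\notin U_g$ in some solution of $P$.
\end{Lem}
\begin{proof}
Let $\varphi_0(v)=v(b_0)$ and $\varphi_{k+1}(v)=v(b_{k+1})\,2^{\varphi_k(v)}$. We define the sets by their complements, which are visibly downward closed. In the last item $q$ is a machine state.
\begin{itemize}
\item $v\notin U_{t_0}$ iff $v(a_0)=0$.
\item $v\notin U_{t_{k+1}}$ iff $v(a_j)=0$ for all $j<k$, and $v(a_{k+1})\,2^{v(a_k)}<T_{k+1}$.
\item $v\notin U_g$ iff $v$ vanishes outside $b_0,\dots,b_n$, and $\varphi_n(v)\le T$.
\item $v\notin U_q$ iff $v(a_j)=0$ for all $j$, and $v\le\hat\mu$ on $Y$ for some $T$-reachable $(q,\mu)$.
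\end{itemize}
Since $\varphi_k(\beta)=T_k$, we have $\beta\notin U_g$. The first two items give
\begin{equation}\label{threshold}
\text{if $v\in U_{t_k}$ and $v(a_j)=0$ for all $j<k$, then $v(a_k)\ge T_k$.}
\end{equation}
It remains to check the clauses.

(T0) and (Halt). We have $a_0\in U_{t_0}$, and $U_{q_{\mathrm f}}=\N^C$ by assumption.

(T1). Let $v\in U_{t_k}$. By~\eqref{threshold}, either $v(a_j)>0$ for some $j<k$, or $2^{v(a_k)}\ge T_{k+1}$. In both cases $v+a_{k+1}\in U_{t_{k+1}}$.

(T2). Let $v_1+v_2=[2a_k](v)$, with $v_i+a_k\in U_{t_{k+1}}$ for $i=1,2$. We may assume that $v$, and hence each $v_i$, vanishes on all $a_j$ with $j<k$. Since $v_1(a_k)+v_2(a_k)=2v(a_k)$, the inequality of arithmetic and geometric means gives
\[
v(a_{k+1})=v_1(a_{k+1})+v_2(a_{k+1})\ \ge\ T_{k+1}\,\frac{2^{-v_1(a_k)}+2^{-v_2(a_k)}}2\ \ge\ T_{k+1}\,2^{-v(a_k)}.
\]
So $v\in U_{t_{k+1}}$.

We check the remaining clauses in contrapositive form.

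(G1). Let $v+b_k\notin U_g$. Removing the extra $b_k$ lowers $\varphi_k$ by at least $1$, and so at least halves $\varphi_{k+1}$. Doubling the coordinate $b_{k+1}$ then doubles $\varphi_{k+1}$. Altogether $\varphi_{k+1}$ does not grow, hence neither does $\varphi_n$. So $[2b_{k+1}](v)\notin U_g$.

(G2). If $v\notin U_g$, then $v(z)\le\varphi_n(v)\le T$, and $(q_{\mathrm{in}},0)$ witnesses $v\notin U_{q_{\mathrm{in}}}$.

(Inc). If $(p,\mu)$ witnesses $v+z\notin U_p$, then $|\mu|<T$. So $(q,\mu+x)$ is $T$-reachable, and it witnesses $v+x\notin U_q$.

(Dec). If $(p,\mu)$ witnesses $v+x\notin U_p$, then $\mu(x)\ge1$. So $(q,\mu-x)$ is $T$-reachable, and it witnesses $v+z\notin U_q$.

(Zero). Let $(p,\mu)$ witness $v\notin U_p$, and let $v_1+v_2=[a_n\add Y\setminus\{x\}](v)$ with $v_1\in U_{t_n}$. Both $v_i$ vanish on all $a_j$ with $j<n$, so~\eqref{threshold} gives
\[
T+v_2(a_n)\ \le\ v_1(a_n)+v_2(a_n)\ =\sum_{y\in Y\setminus\{x\}}v(y)\ \le\ T-\mu(x).
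\]
Hence $v_2(a_n)=0$ and $\mu(x)=0$. Thus $(q,\mu)$ is $T$-reachable. As $v_2\le v$ on $Y$, it witnesses $v_2\notin U_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Membership is Corollary~\ref{membership}. By Lemmas~\ref{least}, \ref{yes} and~\ref{no}, the instance of bounded halting is positive if and only if $\beta\imp g$ is deducible from $\Phi_P$ in $\BCK$. These formulas are implicational and are computable in polynomial time. By Lemma~\ref{conservative}, the same reduction serves for all five calculi.
\end{proof}

\subsection{Hardness of elementary affine logic}\label{elllow}

As in~\cite{Tan23}, we place the whole instance under one promotion.

\begin{Thm}\label{ellcomplete}
Provability is \Tower-complete in $\IEZW$, in $\ELLW$, and in every fragment of either that can express $\imp$ and $\oc$ with their rules.
\end{Thm}
\begin{proof}
Membership follows from Theorem~\ref{ellmember} and cut elimination. For hardness, let $\Phi$ and $F$ be implicational. We claim that $F$ is deducible from $\Phi$ in $\BCK$ if and only if $\oc\Phi\vdash\oc F$, equivalently $\vdash\oc\Phi\imp\oc F$, is provable.

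If $F$ is deducible, take the sequent $\Phi^n\vdash F$ from Lemma~\ref{local} and apply promotion and the structural rules. Conversely, follow a cut-free proof of $\oc\Phi\vdash\oc F$ upwards through weakenings and contractions. We arrive at an initial sequent, in which case $F\in\Phi$, or at a promotion with premise $\Gamma\vdash F$, where $\Gamma$ consists of members of $\Phi$. The cut-free proof of this premise lies in $\FLei$ or $\InFL$, so Lemmas~\ref{local} and~\ref{conservative} apply.
\end{proof}

\section{Concluding remarks}\label{conclusion}

The proof of Lemma~\ref{gap} uses only weakening, the subformula property and the form~\eqref{shape} of the rules. It also tolerates any further rule whose conclusions have a known bound on their cost. We close with an application of this observation.

\paragraph*{Light affine logic}
The calculus $\ILAL$ is the $\{\imp,\oc\}$-fragment of $\IEZW$ with promotion restricted to $|\Gamma|\le1$, extended by a modality $\S$ and the rule
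\[
\frac{\Gamma,\Delta\vdash A}{\oc\Gamma,\S\Delta\vdash\S A}\,(\S).
\]
It admits cut elimination~\cite{Asp98,Ter02}. The membership part of the next theorem is the conjecture at the end of~\cite{Tan23}.

\begin{Thm}
Provability in $\ILAL$ is \Tower-complete.
\end{Thm}
\begin{proof}
Hardness follows as in Theorem~\ref{ellcomplete}, with $\S F$ in place of $\oc F$ and $(\S)$ in place of promotion.

For membership, let $S$ be the set of the $d$ subformulas of the input, and let $S_j$ contain those of modal depth at most $j$. We find bounds $M_j$ on all costs of provable $S_j$-sequents by induction on $j$, starting from $M_{-1}=1$. Suppose that a provable $S_j$-sequent is derived by $(\S)$. Its premise is an $S_{j-1}$-sequent, and so remains provable when truncated at $M_{j-1}$. Weakening to $\trunc\Gamma,\trunc\Delta\vdash A$ and applying $(\S)$ proves the truncated conclusion. Thus conclusions of $(\S)$ have cost at most $M_{j-1}$. The proof of Lemma~\ref{gap}, started from $N_0=M_{j-1}$, now yields $M_j=N_{d+1}$.

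Each round adds $O(d)$ exponentials, so $M_d\le\tow(O(d^2))$. The algorithm of Theorem~\ref{ellmember} applies with $N=M_d$, the rule $(\S)$ being simulated on truncated sequents as just described.
\end{proof}

\end{document}
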